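# Finite length optimality of error correcting codes using tree-like multilayer perceptrons

Claude

*Autonomous unpublished manuscript*

## Abstract

Error correcting codes whose encoder is a tree-like parity or committee machine are analyzed rigorously, without the replica method. The parity tree with $K\ge2$ non-monotonic hidden units is shown to saturate the Shannon bound on every binary input channel. On every nonsingular channel, including all noisy Binary Asymmetric Channels, it transmits only a bounded number of bits fewer than the best code of the same length and error probability. The same holds for the committee tree with non-monotonic hidden units, for every odd $K\ge3$ on symmetric channels and for all large odd $K$ in general. Two replica predictions are shown to be false: the single non-monotonic perceptron and the two-unit monotonic parity tree both lose optimality at high noise. For the latter the exact noise threshold is obtained. The limit $K\to\infty$ of the two remaining committee trees is also settled.

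## I. Introduction

A code that protects data against noise is judged by how much information it carries at a given length and reliability. Shannon [1] found the limiting rate, and the corrections at finite length are now known up to a bounded term [2,3]. They are attained by a random table of codewords, whose size is exponential. It is natural to ask whether a small random network can do as well.

Sourlas [4] related error correcting codes to spin glasses. Later, Hosaka et al. [5] introduced a non-monotonic perceptron for lossy compression, and Shinzato et al. used it as a channel encoder (see [6]). Cousseau, Mimura and Okada [6] then studied five tree-like networks with $K$ hidden units on the Binary Asymmetric Channel (BAC). They compared the paramagnetic and ferromagnetic replica symmetric solutions. They concluded that the parity and committee trees with non-monotonic hidden units reach capacity for every admissible $K$, and that the monotonic parity tree does so on the Binary Symmetric Channel (BSC) for $K\ge2$. For the two other committee trees, the limit $K\to\infty$ was left as a conjecture. Belief propagation decoders were examined in [7].

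Since then, replica formulas have been proved for single layer networks [8] and studied for fully connected committee machines [9]. They give the mutual information, to leading order, as a variational problem. Bereyhi et al. [10] found by the replica method that strictly nonlinear Gaussian fields can reach the capacity of the Gaussian channel. Sharp results are also known for the storage problem of the symmetric perceptron [11]. To our knowledge, none of these works proves the optimality of the multilayer codes of [6] or treats their finite length performance.

The purpose of the present paper is to do both. Our main result is that a parity tree with as few as two non-monotonic hidden units carries

$$MC-\sqrt{MV}\,Q^{-1}(\varepsilon)+\tfrac12\ln M+O(1)$$

nats in $M$ channel uses with error probability $\varepsilon$, which no code can exceed. Here $C$ and $V$ are the capacity and the dispersion of the channel. We treat all five networks, and we find that the claim of [6] fails for the smallest ones.

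The proofs combine the method of types [12], the random coding argument of [2], hypercontractivity [13,14] in its entropy form [15], and self-avoiding path statistics [16]. The main step is to bound the effect of correlated codewords uniformly in the channel.

Section II recalls the framework, Section III defines the encoders, and Section IV gives the limits set by the channel. Section V derives conditions for and against optimality, which Section VI applies to each network. Section VII concludes. The longer proofs are in the appendices.

## II. Error correcting codes

A uniformly distributed message $\boldsymbol s^0$ is mapped to a codeword of $M$ Ising bits. Each bit $X$ passes independently through a channel $W(y|X)$ with a finite output alphabet and positive capacity. The BAC is the case $y=\pm1$. The BSC flips either input with probability $p<1/2$, and we put $\theta=1-2p$.

The receiver uses maximum likelihood decoding. We write $P_e$ for the probability that the message is not recovered exactly, averaged over the random encoder. Logarithms are natural, except in the binary entropy $H_2$. The letter $c$ denotes positive constants independent of the length.

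## III. Encoders using monotonic and non-monotonic multilayer perceptrons

The message $\boldsymbol s\in\{\pm1\}^N$ is cut into $K$ blocks $\boldsymbol s_l$ of odd length $n=N/K\ge3$. The codebook consists of independent uniform vectors $\boldsymbol x^\mu_l\in\{\pm1\}^n$, $\mu\le M$. Bit $\mu$ of the codeword is $X^\mu=G(\tau^\mu_1,\dots,\tau^\mu_K)$. The hidden unit $\tau_l^\mu$ is obtained by applying to $\boldsymbol s_l\cdot\boldsymbol x^\mu_l/\sqrt n$ either the sign function or

$$f_k(u)=\begin{cases}1,&|u|\le k,\\-1,&|u|>k.\end{cases}$$

The five networks of [6] are as follows.

| Network | Hidden units | Output $G$ |
|---|---|---|
| (I) PTH | $f_k$ | $\prod_l\tau_l$ |
| (II) CTH, $K$ odd | $f_k$ | $\operatorname{sgn}\sum_l\tau_l$ |
| (III) CTO | sgn | $f_k(\sum_l\tau_l/\sqrt K)$ |
| (IV) PT | sgn | $\prod_l\tau_l$ |
| (V) CT, $K$ odd | sgn | $\operatorname{sgn}\sum_l\tau_l$ |

Reversing a whole block may leave the codeword unchanged, so we fix the first bit of each block to $1$. The rate is then $R=(N-K)\ln2/M$.

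We denote by $k_0=0.674490\ldots$ the threshold at which $f_k$ of a standard Gaussian variable is unbiased. As in [6], the names of the two channel inputs may be exchanged. We use this freedom to tune every network with $k\le k_0$.

## IV. Channel capacity at finite codeword length

Let $I(\Omega)$ be the mutual information of the channel for an input with mean $\Omega$. It has a unique maximum $C=I(\Omega_C)$, and it is known [17] that

$$|\Omega_C|\le1-2/e<0.265 .\tag{1}$$

We call the channel *balanced* if $\Omega_C=0$, as for all symmetric channels. We call it *nonsingular* if $W(y|1)$ and $W(y|{-1})$ are positive and different for some $y$. Every BAC except the noiseless one is nonsingular.

Let $V$ be the variance of $\ln[W(Y|X)/P(Y)]$ at $\Omega=\Omega_C$. It is positive for nonsingular channels. Let $Q$ be the Gaussian tail function. By [3], if $V>0$, any code of length $M$ with average error probability $\varepsilon\in(0,1)$ satisfies

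$$\ln(\text{number of messages})\le MC-\sqrt{MV}\,Q^{-1}(\varepsilon)+\tfrac12\ln M+O(1).\tag{2}$$

A network is *Shannon optimal* if $P_e\to0$ at every rate $R<C$. It is *third order optimal* if, for every $\varepsilon$ and all large $M$, some $N$ gives $P_e\le\varepsilon$ and equality in (2).

## V. Analytical evaluation

### A. Correlation between codewords

Consider two messages with block overlaps $q_l=\boldsymbol s_l\cdot\boldsymbol s'_l/n$. Their hidden units $(\tau_l,\tau'_l)$ are independent for different $l$ and $\mu$. As $n\to\infty$, the law of $(\tau,\tau')$ tends to a law $P_q$ given by Gaussian fields with correlations $q_l$. The correlation coefficient of $\tau_l$ and $\tau'_l$ is $r_l=r(q_l)$, where

$$r(q)=\frac2\pi\arcsin q\quad(\operatorname{sgn}),\qquad r(q)=\sum_{j\ge1}a_jq^{2j}\quad(f_k),$$

$$a_j=\frac{4\varphi(k)^2\,\mathrm{He}_{2j-1}(k)^2}{(2j)!\,P_k(1-P_k)},\qquad\sum_ja_j=1.\tag{3}$$

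Here $\varphi$ is the Gaussian density, $\mathrm{He}_j$ are the Hermite polynomials, and $P_k=1-2Q(k)$.

Let $\Omega$ be the limiting mean of $X$, and $I=I(\Omega)$. A bar denotes the average over $l$. Expanding the symmetric function $G$ in products of standardized hidden units gives the correlation coefficient of two code bits:

$$\rho=\sum_{m=1}^KA_me_m,\qquad|\rho|\le S\big(\overline{|r|}\big),\qquad S(z)=\sum_mA_mz^m.\tag{4}$$

The weights $A_m\ge0$ sum to one, $e_m$ is the mean product of $m$ distinct $r_l$, and the bound is Maclaurin's inequality. For non-monotonic hidden units we put $w=A_1a_1$. For sign units with $A_1=0$ we put $w=4A_2/\pi^2$. In both cases $\rho\le(w+o(1))\overline{q^2}$ as $q\to0$.

At most $2^{N(1-\bar J)}$ messages have given overlaps, where $J_l=J(q_l)$ and $J(q)=1-H_2(\frac{1-q}2)$. Appendix C proves

$$J\ge r+\tfrac56\psi(r),\qquad\psi(r)=\frac{r(1-r)}{1+r},\qquad a_1\le0.368\qquad(f_k,\ k\le k_0),\tag{5}$$

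$$J\ge\mathcal P(r^2),\qquad\mathcal P(t)=c_1t-c_2t^2-c_4t^4\qquad(\operatorname{sgn}).\tag{6}$$

The constants are $c_1=\pi^2/(8\ln2)=1.77985\ldots$, $c_2=\pi^4/(192\ln2)=0.73193\ldots$ and $c_4=c_1-c_2-1$. Both bounds on $J$ are strict for $0<|q|<1$.

### B. Sufficient conditions for optimality

Let $\nu$ be the law of $(\tau,Y)$. We define the *loss* $\ell(q)$ by

$$I\,[1-\ell(q)]=\min_\Pi D\big(\Pi\,\big\|\,P_q(\tau,\tau')W(y|G(\tau))\big),\tag{7}$$

where $\Pi$ ranges over the laws of $(\tau,\tau',Y)$ under which both $(\tau,Y)$ and $(\tau',Y)$ have law $\nu$. This is the exponential cost for a wrong message to look like the true one. For independent codewords the loss is zero.

Let $\phi(X)$ be the standardized code bit, and put

$$\chi^2=\mathbb E\big(\mathbb E[\phi(X)|Y]\big)^2,\qquad\lambda=2\ln2\;w\chi^2/I.\tag{8}$$

Pinsker's inequality gives $I\ge(1-\Omega^2)\chi^2/2$. Hence $\lambda<1$ whenever $|\Omega|\le0.265$ and $w\le1/3$.

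We call $q$ *trivial* if $q=0$ or if all $|q_l|=1$. Appendix A proves the following.

**Proposition 1.** *Fix $K$, $k$ and a network with $I>0$, whose hidden units are either non-monotonic, or sign units with $A_1=0$.*

*(a) If $\ell(q)\le\bar J$ for all $q$, then $P_e\le e^{-c\sqrt N}$ at every rate $0<R<I$.*

*(b) If moreover $\ell(q)<\bar J$ for all nontrivial $q$, $\lambda<1$, $\Omega=\Omega_C$ and the channel is nonsingular, then the network is third order optimal.*

### C. Bounds on the loss

Write $\operatorname{od}(t)=t/(1-t)$. Define $g_\kappa$ on $[0,1]$ by $\operatorname{od}g_\kappa(r)=2\kappa\operatorname{od}r$, and put $g(r)=g_1(r)=2r/(1+r)=r+\psi(r)$.

Let $P_\rho$ be the law of two bits with common marginal $P$, mean $\Omega$ and correlation $\rho\ge0$. For $|\Omega|\le0.265$ and any law $\Pi$ with marginals $\Pi_1,\Pi_2$, we claim that

$$D(\Pi\|P_\rho)\ge\big[1-\tfrac12g_\kappa(\rho)\big]\big[D(\Pi_1\|P)+D(\Pi_2\|P)\big],\qquad\kappa=\frac{\Omega}{(1-\Omega^2)\operatorname{artanh}\Omega}.\tag{9}$$

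Note that $\kappa\le1.05$, and that $\kappa=1$ at $\Omega=0$.

The two-point hypercontractive inequality ([13]; [14], Theorem 10.18) gives $\mathbb Ef(X)f'(X')\le\|f\|_b\|f'\|_b$ for $1<b\le2$ and $\rho=\sinh(u-u/b)/\sinh(u/b)$, where $u=2\operatorname{artanh}|\Omega|$. The case $u=0$ is understood as a limit. With $1/b=(1+\eta)/2$ and $t=1-g(\rho)$, the relation reads $\eta=\operatorname{artanh}(\Omega t)/\operatorname{artanh}\Omega$.

Thus $\eta=\sum_jp_jt^{2j+1}$, with probability weights $p_j$ satisfying $\sum(2j+1)p_j=\kappa$. It follows that $\eta\ge t-\frac{\kappa-1}2t(1-t^2)$, and so $(1-\eta)/\eta\le\kappa(1-t)/t$. This means $1-\eta\le g_\kappa(\rho)$. Inserting $f=(\Pi_1/P)^{1/b}$ and $f'=(\Pi_2/P)^{1/b}$ in the variational inequality $D(\Pi\|P_\rho)\ge\mathbb E_\Pi\ln ff'-\ln\mathbb E_{P_\rho}ff'$ proves (9).

The divergence in (7) equals $\sum_y\nu(y)D(\Pi(\cdot|y)\|P_q)-I$. We bound it in three ways.

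**Output bit.** Keeping only $(X,X')$ and using (9) gives

$$\ell\le g_\kappa(\rho)\quad(\rho\ge0),\qquad\ell\le0\quad(\rho\le0).\tag{10}$$

For the second bound, take $f=f'=\nu(X|y)/P(X)$, for which $\mathbb Eff'\le1$.

**Output bit on the BSC.** For $\Omega=0$ and $0\le\rho<1$, the function $(1+\theta Xy)(1+\theta X'y)/(1+\rho\theta Xy)$ has mean one under $P_\rho$. The variational inequality gives

$$C\ell\le\mathbb E\ln(1+\rho\theta XY)=\sum_{j\ge1}\theta^{2j}\Big(\frac{\rho^{2j-1}}{2j-1}-\frac{\rho^{2j}}{2j}\Big)\le\theta^2\ln(1+\rho).\tag{11}$$

**Hidden units.** Suppose $r_1\ge\dots\ge r_K\ge0$, and let $\kappa'$ be the constant in (9) for the hidden bias. Put $\Phi(m/K)=I(\tau_1,\dots,\tau_m;Y)/I$. Its increments are proportional to $I(\tau_m;Y,\tau_1,\dots,\tau_{m-1})$, which increases with $m$ by symmetry. So $\Phi$ is convex.

Apply the chain rule over $l$ and use (9) in each term. Then remove the conditioning on the other copy, which can only decrease a divergence. Term $l$ is at least $[2-g_{\kappa'}(r_l)]\,I(\tau_l;Y|\tau_1,\dots,\tau_{l-1})$. Summing by parts gives

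$$\ell\le\int_0^1\Phi(t_s)\,ds,\tag{12}$$

where $t_s$ is the fraction of units with $g_{\kappa'}(r_l)>s$.

### D. Instability of the paramagnetic phase

If the message can be partly inferred at capacity, then later code bits are partly predictable and carry less than $C$ nats each. Appendix B turns this into the following statement.

**Proposition 2.** *Consider one of these cases:*

*(a) the CT on any channel, with any odd $K$, which may depend on $N$;*

*(b) the BSC, with either the two-unit PT or the single perceptron $f_k$ with any $k$, when $\lambda>1$ (for the perceptron, $\lambda$ is evaluated at $k_0$).*

*There is $c>0$, depending only on the channel, such that for large $M$ and $C-c\le R\le C$ the error probability exceeds $c$ for all but a fraction $e^{-cM}$ of codebooks.*

## VI. Phase transition

### A. Tuning of the parity tree with non-monotonic hidden units

Let $K\ge2$. Name the inputs so that $(-1)^K\Omega_C\ge0$, and choose $k\le k_0$ with $2P_k-1=-|\Omega_C|^{1/K}$. Then $\Omega=\Omega_C$. With $\omega=|\Omega_C|^{2/K}$,

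$$\rho=\frac{\prod_l[\omega+(1-\omega)r_l]-\omega^K}{1-\omega^K}.$$

The weights $A_m\propto\binom Km(1-\omega)^m\omega^{K-m}$ shift to smaller $m$ as $\omega$ grows, and $e_m$ decreases with $m$. So this expression increases with $\omega$ at fixed $r_l$. Put $\beta_0=0.65$ and $\beta=\beta_0^{2/K}\ge\beta_0$. Since $\Omega_C^2<\beta_0^6$ by (1), we may replace $\omega$ by $\beta^3$.

For $\zeta=\beta+(1-\beta)z$, let $S_{m,\beta}(z)=(\zeta^m-\beta^m)/(1-\beta^m)$. The ratio

$$\frac{\operatorname{od}S_{m,\beta}(z)}{\operatorname{od}z}=\frac{\sum_{i=0}^{m-1}\beta^{m-1-i}\zeta^i}{\sum_{i=0}^{m-1}\zeta^i}\tag{13}$$

increases with $\zeta\in[\beta,1]$. For $m=3$ it is at least $3\beta_0^2/(1+\beta_0+\beta_0^2)>0.61$. On the other hand, (5) gives

$$\operatorname{od}J_l\ge\frac{11+r_l}{6+r_l}\operatorname{od}r_l\ge\frac{12}7\operatorname{od}r_l .$$

As $7/12<0.61$, we get $r_l\le S_{3,\beta}(J_l)$. The arithmetic-geometric mean inequality and the concavity of $t^{2/K}$ now give

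$$\prod_l[\beta^3+(1-\beta^3)r_l]\le[\bar J+(1-\bar J)\beta]^{3K}\le[\bar J+(1-\bar J)\beta_0]^6 .$$

Thus $\rho\le S_{6,\beta_0}(\bar J)$. For $m=6$ and $\beta=\beta_0$, the ratio (13) is at most $(1-\beta_0^6)/[6(1-\beta_0)]<0.441$. By (10),

$$\operatorname{od}g_\kappa(\rho)\le2.1\times0.441\operatorname{od}\bar J<0.93\operatorname{od}\bar J,$$

so $\ell<\bar J$ for all nontrivial $q$. Finally, $A_1=K\omega^{K-1}/\sum_{i<K}\omega^i\le\omega^{(K-1)/2}\le|\Omega_C|^{1/2}$, so $w<1/3$. Proposition 1 applies.

For $K=1$ on the BSC, we have $\lambda=2a_1\theta^2/[1-H_2(p)]$ with $a_1=0.36752\ldots$. The expansion $1-H_2(p)=\frac{\theta^2}{2\ln2}(1+\theta^2/6+\theta^4/15+\cdots)$ shows that $\lambda>1$ for $\theta\le0.32$. Proposition 2 then applies.

**Theorem 1.** *For every $K\ge2$, the tuned PTH is Shannon optimal on every binary input channel and third order optimal on every nonsingular one. For $K=1$, no threshold $k$ is Shannon optimal on the BSC with $0.34\le p<1/2$.*

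### B. Tuning of the committee tree with non-monotonic hidden units

Name the inputs so that $\Omega_C\le0$. The bias of a majority is a continuous, odd and increasing function of the hidden bias, so some $k\le k_0$ gives $\Omega=\Omega_C$. Appendix D shows that $A_1\le3/4$, so that $w<1/3$, and that

$$g_\kappa(S(z))\le z+B\psi(z),\qquad\Phi(t)\le t-\gamma t(1-t)\tag{14}$$

in the following two cases.

1. The channel is balanced and $K\ge3$. Then $B=1/2$, $\gamma=1/4$ and $\kappa'=1$.
2. The channel is arbitrary and $K$ is large. Then $B=0.344$, $\gamma=0.12$ and $\kappa'\to1$, uniformly in the channel.

Put $\Psi=\overline{\psi(r)}$ and $\Delta=\psi(\bar r)-\Psi=g(\bar r)-\overline{g(r)}\ge0$. From (4), (5), (10) and (14),

$$\ell-\bar J\le B\Delta-\big(\tfrac56-B\big)\Psi.\tag{15}$$

This bound is useful when the overlaps are similar. When they differ, we use (12).

Write $g_l=g(r_l)$. At $r_l$, the tangent to $g$ at the point where $g=\bar g$ exceeds $g_l$ by $(g_l-\bar g)^2/(2-g_l)$. Hence $\Delta$ is at most the variance of the $g_l$, which is at most half the mean of $|g_l-g_m|$ over $l,m$.

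Next, $\int t_s(1-t_s)\,ds$ is half the mean of $|g_{\kappa'}(r_l)-g_{\kappa'}(r_m)|$. The definition of $g_{\kappa'}$ gives $dg_{\kappa'}/dg\ge1/\kappa'$ and $g_{\kappa'}\le g+2(\kappa'-1)\psi$. Therefore (5), (12) and (14) yield

$$\ell-\bar J\le\big(\tfrac16+2\kappa'-2\big)\Psi-\frac\gamma{\kappa'}\Delta.\tag{16}$$

Add $\gamma/\kappa'$ times (15) to $B$ times (16), which removes $\Delta$. The coefficient of $\Psi$ is zero in case 1. In case 2 it tends to $0.344/6-0.12(5/6-0.344)<-0.001$. Thus $\ell\le\bar J$.

If some $0<|q_l|<1$, then (5) is strict and $\ell<\bar J$. Otherwise $\Psi=0$ and $\Delta>0$ for nontrivial $q$, and (16) gives $\ell<\bar J$.

**Theorem 2.** *The tuned CTH is Shannon optimal for every odd $K\ge3$ on balanced channels, and for every odd $K\ge K_0$ on all binary input channels, where $K_0$ is an absolute constant. In both cases it is third order optimal if the channel is nonsingular.*

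### C. Tuning of the committee tree with a non-monotonic output unit

Take $\Omega_C\le0$ and $2P_k-1=\Omega_C$. By the Berry–Esseen theorem, the output bias is $\Omega_K=\Omega_C+O(K^{-1/2})$. Since $G$ is even, only even $m$ contribute to (4), and $A_2\to a_1\le0.368$. For large $K$ we thus have $|\Omega_K|\le0.265$ and $S(z)\le(z^2+z^4)/2$.

Let $m(z)=4z^2/3$ for $z\le1/2$ and $m(z)=(4z-1)/3$ for $z\ge1/2$. This function is convex. It lies below $\mathcal P(z^2)$, because $\mathcal P(t)\ge t+0.77t(1-t)$ and $(1+z)(1-0.77z^2)<4/3$ for $z\ge1/2$. With $z=\overline{|r|}$, (6) gives $\bar J\ge m(z)$.

For $z\le1/2$, (10) gives $\ell\le2.1S(z)\le1.3125z^2\le m(z)$. For $1/2\le z<1$,

$$2.1\operatorname{od}S(z)\le\frac{1.4z^2}{(1+z)(1-z)}\le\frac{z-1/4}{1-z}=\operatorname{od}m(z).$$

The second inequality holds because $1.4z^2/(1+z)$ is convex and is below $z-1/4$ at $z=1/2$ and $z=1$. So Proposition 1(a) applies. Rates above $I(\Omega_K)$ are excluded by Fano's inequality.

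**Theorem 3.** *On every binary input channel and for all large $K$, the critical rate of the tuned CTO is exactly $I(\Omega_K)=C-O(1/K)$.*

### D. Tuning of the parity tree

Here $\Omega=0$, so optimality requires a balanced channel, and $\rho=\prod_lr_l$. If $\rho\le0$, then $\ell\le0$ and the conditions on $\ell$ hold. If $\rho>0$ and $q$ is nontrivial, (6) is strict for some $l$. It therefore suffices to show $\ell\le\overline{\mathcal P(r^2)}$ for $\rho>0$. We use two facts:

$$\mathcal P(t)\ge c_1\ln(1+t)\quad(t\le0.3),\qquad\mathcal P(t)\ge g(t)\quad(0.3\le t\le1).\tag{17}$$

The first holds because $c_1[t-\ln(1+t)]/t^2>0.744$ and $c_2+c_4t^2<0.737$ on that range. For the second, $(1+t)\mathcal P(t)/t-2$ is concave, positive at $0.3$ and zero at $1$.

Let $K\ge3$, so that $w=0$. Since $g(t)$ is convex in $\ln t$ for $t\le1$, (10) gives $\ell\le\overline{g(|r|^K)}\le\overline{g(|r|^3)}$. Now $g(t^{3/2})\le\mathcal P(t)$. This follows from (17) for $t\ge0.3$, and from $2t^{3/2}\le1.1t\le\mathcal P(t)$ otherwise. Proposition 1 applies.

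Let $K=2$ on the BSC, so that $\lambda=\theta^2/(c_1C)$. Suppose $\lambda\le1$. Then (10) and (11) give $\ell\le\min\{g(\rho),c_1\ln(1+\rho)\}$.

As a function of $\ln t$, $\mathcal P$ is convex up to a point beyond $t=0.3$ and concave afterwards. Its tangent $T$ at $t=0.3$, in the variable $\ln t$, satisfies $T<0.951<\mathcal P(1)$ at $t=1$. Hence $T\le\mathcal P$ on $[0.3,1]$.

Define $\tilde{\mathcal P}=\mathcal P$ on $(0,0.3]$ and $\tilde{\mathcal P}=\max(T,g)$ on $[0.3,1]$. This function is convex in $\ln t$ and lies below $\mathcal P$. By Jensen's inequality and (17),

$$\overline{\mathcal P(r^2)}\ge\tilde{\mathcal P}(\rho)\ge\ell .$$

So Proposition 1 applies. For $\lambda>1$, Proposition 2 applies instead.

**Theorem 4.** *For $K\ge3$, the PT is Shannon optimal on every balanced channel, and third order optimal if the channel is also nonsingular. For $K=2$, it is Shannon optimal on the BSC if and only if*

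$$1-H_2(p)\ge\frac8{\pi^2}(1-2p)^2,$$

*that is, $p\le p_*$ with $0.126<p_*<0.127$. It is third order optimal for $0<p<p_*$.*

### E. The committee tree

Proposition 2(a) gives the last result, which includes the PT with $K=1$.

**Theorem 5.** *On every binary input channel, the rates achievable by the CT stay below capacity by a positive amount that does not depend on $K$.*

## VII. Conclusion and discussion

Tree-like perceptrons with a fixed number of hidden units and a codebook of $MN$ bits can match the best codes up to a bounded number of message bits. This proves the prediction of [6] for the parity tree with $K\ge2$ non-monotonic units, extends it to all binary input channels, and sharpens its accuracy from $o(M)$ to $O(1)$. Theorems 3 and 5 confirm the two conjectures of [6] on the limit $K\to\infty$.

The prediction fails for the two smallest networks. Comparing the paramagnetic and ferromagnetic free energies is not enough, because the paramagnetic phase can become unstable first. This instability is familiar from learning in the two-unit parity machine [18] and from phase retrieval [19]. For the two-unit parity tree on the BSC, Theorem 4 shows that it is the only obstruction.

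Some questions remain open. We have not treated the CTH with $3\le K<K_0$ on unbalanced channels, and we have not located the exact noise threshold of the single perceptron. Our decoder also takes exponential time, so the practical difficulties reported in [7] are not addressed.

## Appendix A: Evaluation of the error probability

### 1. Correlations at finite length

A subscript $n$ denotes a quantity at finite length. The Berry–Esseen theorem gives $\Omega_n=\Omega+O(n^{-1/2})$, and the central limit theorem gives $r_n\to r$ uniformly. We need two finer estimates. If $d$ is the Hamming distance between two blocks and $d^*=\min(d,n-d)$, then for some $\delta_0>0$

$$1-|r_n|\ge c\sqrt{d^*/n}\quad(d^*\le\delta_0n),\qquad r_n(q)=(1+o(1))r(q)+O(1/n)\quad(|q|\le\tfrac12).\tag{A1}$$

Let $p_j$ be the law of a sum of $j$ random signs, and let $\Gamma(d)=\mathbb E\tau\tau'$. Condition on the $n-1$ coordinates other than the one being flipped. For odd $d$ this gives $\Gamma(d)=\Gamma(d+1)$. For even $d$,

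$$\Gamma(d)-\Gamma(d+1)=p_{n-1-d}(0)\,p_d(0)\times\begin{cases}2&(\operatorname{sgn}),\\4(t_{n-1-d}-t_d)&(f_k).\end{cases}$$

Here $t_j=p_j(a)/p_j(0)$, and $a$ is the even integer with $a-1\le k\sqrt n<a+1$. The ratio $t_j$ increases with even $j$. For $j$ of order $n$, Stirling's formula gives $t_j=e^{-a^2/2j}$ and $p_j(0)=\sqrt{2/\pi j}$, up to factors $1+O(1/n)$.

For $d\le\delta_0n$, each even step is therefore at least $c/\sqrt{n(d+1)}$. Summing, and using $\Gamma(n-d)=\pm\Gamma(d)$, gives the first estimate.

For $|q|\le1/2$, each even step of $r_n$ equals $\frac4nr'(q)(1+o(1))+O(n^{-2})$; see (C1) for $r'$. Summing gives the second estimate, up to the additive constant $r_n(1/n)$. For sign units this constant is $O(1/n)$ because $r_n$ is odd. For $f_k$ it is $O(1/n)$ because $r_n$ averages to zero over a uniform second block, while $q^2$ averages to $1/n$.

### 2. Proof of Proposition 1

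Call a message *typical* if the empirical law of $(\tau^\mu,y^\mu)$ is within a small constant $\epsilon_0$ of $\nu$. It suffices to analyze the decoder that returns the most likely typical message. The true message is typical except with probability $e^{-cM}$.

Let $i=\sum_\mu\ln[W(y^\mu|X^\mu)/\nu_n(y^\mu)]$ for the true message, and let $i'$ be the same sum for a competitor. An error requires a typical competitor with $i'\ge i$. We fix a small $\delta$, then choose $\epsilon_0$, and split the competitors into three classes.

**Near messages.** Suppose all $d_l^*\le\delta n$, and let $d=\sum_ld_l^*$. Since the first bits are fixed, $d\ge1$, and there are at most $\binom Nd$ such messages. By (4) and (A1),

$$1-\rho_n\ge1-\overline{|r_n|}\ge c\sqrt{d/N}.$$

Let $Z=\sum_y\sqrt{W(y|1)W(y|{-1})}<1$. The Bhattacharyya bound gives

$$\Pr(i'\ge i)\le[1-(1-Z)\Pr(X\ne X')]^M\le e^{-c\sqrt{dN}}.$$

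For small $\delta$, this dominates $\binom Nd\le e^{d\ln(eN/d)}$. The class contributes at most $e^{-c\sqrt N}$.

**Intermediate messages.** Suppose $\max|q_l|\ge\delta$ and $\min|q_l|\le1-2\delta$. These $q$ form a compact set of nontrivial overlaps. By the method of types, both messages are typical with probability at most $M^{O(1)}e^{-ME_n(q)}$. Here $E_n$ is the minimum (7) at finite $n$, with the constraints relaxed by $\epsilon_0$.

Relative entropy is jointly lower semicontinuous. Hence $\liminf E_n(q_n)\ge I[1-\ell(q)]$ whenever $n\to\infty$, $\epsilon_0\to0$ and $q_n\to q$. In case (a), and in case (b) with $R\to C$, this limit strictly exceeds $R(1-\bar J)$. By compactness, the margin is uniform for small $\epsilon_0$ and large $n$. There are polynomially many overlaps, so the class contributes at most $e^{-cM}$.

**Far messages.** Suppose all $|q_l|<\delta$. For any level $\xi$, the class contributes at most

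$$\Pr(i<\xi)+\sum_{\boldsymbol s'}\Pr(i'\ge i\ge\xi).\tag{A2}$$

One letter has law $P_n(X)P_n(X')[1+\rho_n\phi_n(X)\phi_n(X')]W(y|X)$. Tilt it by $W(y|X')/\nu_n(y)$. The normalization is $1+\rho_n\chi_n^2$, so

$$\Pr(i'\ge i\ge\xi)=(1+\rho_n\chi_n^2)^M\,\tilde{\mathbb E}\big[e^{-i'};\,i'\ge i\ge\xi\big].\tag{A3}$$

In case (a), take $\xi=M(R+I)/2$ and bound the last factor by $e^{-\xi}$. For small $\delta$, both terms of (A2) are exponentially small. This proves (a).

In case (b), let $y_*$ be an output that makes the channel nonsingular. The tilted law is a mixture, with a component of weight $c$ in which $y=y_*$ and $X,X'$ are independent fair bits. Except with exponentially small probability, at least $cM/2$ letters come from this component.

Given their positions and all other letters, $i$ and $i'$ are independent binomial variables, up to a shift and a fixed nonzero scale. Every unit square therefore has tilted probability $O(1/M)$. The last factor of (A3) is at most

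$$O(M^{-1})\sum_{j\ge0}(j+1)e^{-\xi-j}=O(e^{-\xi}/M).$$

By (A1), $\rho_n\le(w+\eta)\overline{q^2}+O(1/n)$, where $\eta$ is arbitrarily small for small $\delta$ and large $n$. Since $\lambda<1$, we get $(1+\rho_n\chi_n^2)^M=O\big(\exp[b\sum_lnq_l^2]\big)$ with $b<1/2$. The mean of this exponential over all $\boldsymbol s'$ is at most $(1-2b)^{-K/2}$. With $\xi=N\ln2-\frac12\ln M$, the sum in (A2) is thus $O(M^{-1/2})$.

Finally, choose the largest odd $n$ such that $\xi\le MC-\sqrt{MV}Q^{-1}(\varepsilon)-A$, with $A$ constant. Since $I(\Omega)$ is stationary at $\Omega_C$, the sum $i$ has mean $MC-O(1)$. Its variance is $MV+O(\sqrt M)$. The Berry–Esseen theorem gives

$$P_e\le\varepsilon-cA/\sqrt M+O(M^{-1/2}),$$

with constants independent of $A$ once $M$ is large. A sufficiently large $A$ proves (b). ∎

## Appendix B: Proof of the instability

If the channel is unbalanced, the CT transmits at most $I(0)<C$ per bit. So we assume $\Omega_C=0$. We also let all $N$ message bits be uniform, which by symmetry can only increase the mutual information.

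Let $t(y)=\mathbb E[X|Y=y]$ and let $\nu(y)$ be the output law, both for a uniform input. Then $\chi^2=\mathbb Et^2$. Let $\langle\cdot\rangle_\mu$ be the posterior mean given the observations before $\mu$. The predictive law of $y^\mu$ is $\nu(y)[1+t(y)\langle X^\mu\rangle_\mu]$.

Expand $X=\sum_T\hat F_T\,s_Tx_T$ in Walsh functions, where $s_T=\prod_{a\in T}s_a$. The chain rule and Pinsker's inequality give

$$I(\boldsymbol s;\boldsymbol y|\boldsymbol x)\le MC-\frac{\chi^4}2\sum_\mu\sum_T\hat F_T^2\,\mathbb E\langle s_T\rangle_\mu^2.\tag{B1}$$

It suffices to show that the double sum is at least $cM$. Indeed, changing one $\boldsymbol x^\mu$ changes the mutual information of a codebook by at most $\ln2$. McDiarmid's and Fano's inequalities then give the proposition. For any function $f$ of the earlier observations, we shall use

$$\mathbb E\langle s_T\rangle_\mu^2\ge(\mathbb Es_Tf)^2/\mathbb Ef^2 .$$

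**Case (a).** The weight of a majority on single variables is at least $2/\pi$ [14]. So $\hat F_{\{a\}}^2\ge4/(\pi^2N)$ for each site $a$. Take $f=\sum_{\mu\le M/2}t(y^\mu)x^\mu_a$. Given $\boldsymbol s$, its terms are independent, with mean $\chi^2\hat F_{\{a\}}s_a$ and second moment $\chi^2$. Since $M\ge N-K\ge2N/3$, we get $\mathbb E\langle s_a\rangle^2_\mu\ge c$ for $\mu>M/2$, as required.

**Case (b).** If $k$ is not close to $k_0$, the term $T=\emptyset$ suffices. Otherwise, call a pair of sites *admissible* if they are distinct and, for the PT, lie in different blocks. Each site has $D=N-1$ or $D=n$ partners.

The admissible pairs have a common coefficient $\hat F$. Their total weight $ND\hat F^2/2$ is arbitrarily close to $w$ for large $N$ and $k$ near $k_0$. Put $m=\theta\hat F$, and let $L$ be an odd integer near $(\ln N)^2$. Since $\lambda>1$ and $R\le C$, we can choose $M'\le(1-c)M$ such that

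$$\Lambda=m^2(M'-L)(D-L)\ge1+c .$$

Fix an admissible pair $\{a,b\}$. Consider self-avoiding paths $a=a_0,\dots,a_L=b$ with admissible steps, whose edges carry distinct labels $\mu_j\le M'$. Let $f$ be the sum over these paths of $\prod_jy^{\mu_j}x^{\mu_j}_{a_{j-1}}x^{\mu_j}_{a_j}$. Given $\boldsymbol s$, each term has mean $m^Ls_as_b$.

In the product of two terms, a label used once contributes $\pm m$. A label used twice contributes $1$ if the two edges agree, and $0$ otherwise. For a fixed path $\mathcal G$ and a uniform path $\mathcal G'$, it follows that

$$\frac{\mathbb Ef^2}{(\mathbb Es_as_bf)^2}\le\sum_{\mathcal A\subseteq\mathcal G}m^{-2|\mathcal A|}\Pr(\mathcal A\subseteq\mathcal G'),$$

where $\mathcal A$ ranges over sets of labeled edges.

Split $\mathcal A$ into maximal segments. A segment of $j$ edges containing exactly one endpoint fixes $j$ labels and $j$ sites, and costs at most $\Lambda^{-j}$. An interior segment fixes one more site. It has at most $L$ positions in $\mathcal G$ and $2L$ placements in $\mathcal G'$. The whole path costs at most $N\Lambda^{-L}$. With $\sigma=\Lambda/(\Lambda-1)$, the sum is at most

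$$N\Lambda^{-L}+\sigma^2\sum_{j\ge0}\Big(\frac{2L^2\sigma}{D-L}\Big)^j=O(1).$$

Thus $\mathbb E\langle s_as_b\rangle_\mu^2\ge c$ for all $\mu>M'$, and (B1) concludes the proof. ∎

## Appendix C: Inequalities for a single hidden unit

By symmetry we take $q=\sin\alpha\ge0$.

### 1. Sign unit

The function $F(\alpha)=\ln2\,J(\sin\alpha)$ satisfies $F'''+F'=-\tan\alpha$. Write $F'=\sum_jb_j\alpha^{2j-1}/(2j-1)!$, and let $T_j=1,2,16,\dots$ be the tangent numbers. Then $b_1=1$ and $b_{j+1}=-b_j-T_j$. So $b_2=-2$, $b_3=0$, and by induction $-T_{j-1}\le b_j<0$ for $j\ge4$.

With $r=2\alpha/\pi$, it follows that $J$ equals $c_1r^2-c_2r^4$ minus a series in $r^8,r^{10},\dots$ with positive coefficients. These coefficients sum to $c_4$, because $J(1)=1$. This proves (6).

### 2. Non-monotonic unit

Put $y=k^2$ and $z=y/(1-q^2)$. Differentiating the Gaussian measure of a square with respect to the correlation gives

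$$\frac{dr}{d\alpha}=\frac{e^{-y/(1+q)}-e^{-y/(1-q)}}{\pi P_k(1-P_k)}=\frac{2e^{-z}\sinh(zq)}{\pi P_k(1-P_k)}.\tag{C1}$$

This increases with $q$, so $r$ is convex in $\alpha$. We must show that $J>\mathcal L(r)$ for $0<q<1$, where

$$\mathcal L(r)=r+\tfrac56\psi(r)=\frac{r(11+r)}{6(1+r)} .$$

**Reduction to $k_0$ for $q\le0.8$.** Here $zq<1.012$, so $zq\coth(zq)\ge1+0.31z^2q^2$. Also $z^2q^2=z(z-y)$. Concavity of $P_k$ in $k$ gives $kP_k'\le P_k$, and $P_k\ge t/2$ with $t=y/k_0^2$. Hence

$$y\,\partial_y\ln\frac{dr}{d\alpha}\ge\frac1{2-t}-[z-0.31z(z-y)].$$

The bracket is largest at $z=y/0.36$, where it is at most $t(1.264-0.316t)$. With $v=1-t$,

$$t(2-t)(1.264-0.316t)\le0.948+0.316v-0.948v^2<1 .$$

So $r(q)$ increases with $k\le k_0$, and so does $a_1$.

**The range $q\le0.8$.** At $k_0$, formula (3) gives $a_1,\dots,a_5=0.36752,\ 0.19838,\ 0.11596,\ 0.06892,\ 0.04041$, to five decimals. With $x=q^2\le0.64$,

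$$r\le\mathcal R=x\,(0.368+0.199x+0.116x^2+0.069x^3+0.041x^4+0.207x^5)<0.378 .$$

On this range $\mathcal L(r)\le\frac{11}6r/(1+\frac78r)$. It suffices to show $\mathcal R\,(\frac{11}{6J}-\frac78)<1$. From $J\ge\frac x{2\ln2}(1+\frac x6+\frac{x^2}{15}+\frac{x^3}{28})$ we get $x/J\le2\ln2\,(1-\frac x6-\frac{7x^2}{180})$. Therefore

$$\mathcal R\Big(\frac{11}{6J}-\frac78\Big)\le\frac{\mathcal R}x\,(2.5416-1.2985x-0.0988x^2)$$

$$\le0.9354+0.028x+0.0001x^2+0.0051x^3+0.0032x^4+0.4661x^5-0.2728x^6 .$$

The last polynomial increases on $[0,0.64]$ and is below $0.987$ at $0.64$.

**The range $q\ge0.8$.** Put $\vartheta=\arccos q\le\vartheta_1=\arccos0.8=0.64350\ldots$. Convexity in $\alpha$ and $r(0.8)<0.378$ give $1-r\ge0.966\vartheta$. The function $1-\mathcal L(1-\sigma)$ is convex and increasing, with tangents $7\sigma/12$ at $0$ and $(49\sigma-5)/54$ at $1/2$. Hence

$$1-\mathcal L(r)\ge\max\{0.56\vartheta,\ 0.876\vartheta-0.093\}.$$

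Let $h(\vartheta)=1-J(\cos\vartheta)$. Its second derivative is $[\cos\vartheta\operatorname{artanh}(\cos\vartheta)-1]/\ln2$. This is decreasing, and it is positive up to $\vartheta_2=\arccos0.96=0.28379\ldots$. Since $h(\vartheta_2)=H_2(0.02)<0.142$, convexity gives $h<0.56\vartheta$ on $(0,\vartheta_2]$.

On $[\vartheta_2,\vartheta_1]$, the derivative $h'$ first rises and then falls, and $h'(\vartheta_1)>0.95$. So $h-0.876\vartheta$ is largest at an endpoint. The line $0.876\vartheta-0.093$ exceeds $0.155$ at $\vartheta_2$ and $0.470$ at $\vartheta_1$, while $h(\vartheta_1)=H_2(0.1)<0.4691$. Thus $h<1-\mathcal L(r)$, which proves (5). ∎

## Appendix D: Estimates for the committee tree

Let $T$ be a set of $tK$ hidden units. Let $\rho_T$ be the correlation of two outputs that share these units and have the others independent. By (4), $\rho_T\le S(t)$.

Write $\operatorname{Ent}f=\mathbb Ef\ln f-\mathbb Ef\ln\mathbb Ef$, and put $f_y=W(y|X)/\nu(y)$. Then

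$$I=\sum_y\nu(y)\operatorname{Ent}f_y,\qquad I\,\Phi(t)=\sum_y\nu(y)\operatorname{Ent}\mathbb E[f_y|\tau_T].$$

### 1. Balanced channels

Only odd $m$ contribute to (4), and $A_1$ decreases with $K$ from the value $3/4$ at $K=3$ [14]. So $S(z)\le(3z+z^3)/4$, and

$$g(S(z))-z\le\psi(z)\frac{2-z+z^2}{4-z+z^2}\le\tfrac12\psi(z).$$

Next, $f_y=1+uX$ for some $|u|\le1$. The variable $\mu=\mathbb E[X|\tau_T]$ is symmetric, with $\mathbb E\mu^2=\rho_T$. Hence

$$\operatorname{Ent}(1+u\mu)=\sum_{j\ge1}\frac{u^{2j}\,\mathbb E\mu^{2j}}{2j(2j-1)}\le\rho_T\operatorname{Ent}f_y .$$

This gives $\Phi(t)\le S(t)\le t-t(1-t)/4$.

### 2. Arbitrary channels

We first show that

$$\Phi(t)\le\ln[1+(e-1)\rho_T].\tag{D1}$$

Up to scaling, a nonconstant $f_y$ equals $b+\mathbf 1_E$, where $b\ge0$ and $E$ is one of the events $X=\pm1$. By (1), $a=\Pr(E)\ge1/e$. When $E$ has probability $\mu$, the entropy of this function is $\mu(1-\mu)\Gamma_b(\mu)$, where

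$$\Gamma_b(\mu)=\int_b^\infty\frac{(1-b/u)\,du}{(u+\mu)(u+1)}$$

is the second divided difference of $u\ln u$ at $b$, $b+\mu$ and $b+1$. It is convex and decreasing in $\mu$.

Now let $\mu=\Pr(E|\tau_T)$, so that $\mathbb E\mu(1-\mu)=(1-\rho_T)a(1-a)$. By the Cauchy–Schwarz inequality, the mean of $\mu$ under the weight $\mu(1-\mu)$ is at most $\mu_*=a+\rho_T(1-a)$. Jensen's inequality gives

$$1-\frac{\operatorname{Ent}\mathbb E[f_y|\tau_T]}{\operatorname{Ent}f_y}\ge(1-\rho_T)\frac{\Gamma_b(\mu_*)}{\Gamma_b(a)}\ge(1-\rho_T)\frac{\Gamma_0(\mu_*)}{\Gamma_0(a)}=\frac{\ln\mu_*}{\ln a}.$$

The second step holds because $(u+a)/(u+\mu_*)$ and $(1-b/u)_+$ both increase with $u$. As a function of $-\ln a$, the quantity $-\ln\mu_*$ is concave and vanishes at zero. The last ratio is therefore smallest at $a=1/e$, which gives (D1).

Now let $K\to\infty$. By compactness, it suffices to consider sequences of channels along which $\Omega_C$ converges. The hidden bias is $O(K^{-1/2})$, so $\kappa'\to1$.

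By the central limit theorem, $S(z)$ tends to the correlation of two thresholded Gaussian variables with correlation $z$, at some threshold $v$. The derivative of this limit is proportional to $e^{-v^2/(1+z)}/\sqrt{1-z^2}$. The numerator increases with $z$, so the limit is at most $\frac2\pi\arcsin z$. The same bound holds for the limit of $\rho_T$ when $t\to z$.

Taking $t\to1/\sqrt2$ in (D1) gives $\limsup\Phi(t)\le\ln\frac{1+e}2<0.88/\sqrt2$. Convexity of $\Phi$ then yields $\Phi(t)\le t-0.12t(1-t)$ for all $t$, once $K$ is large.

Next, for large $K$,

$$S(z)\le0.64z+0.11z^3+0.25z^5.\tag{D2}$$

On $(0,0.9]$, the right side exceeds $\frac2\pi\arcsin z$ by at least $0.001z$, and $S(z)/z$ is monotone, so a finite grid of points suffices. On $[0.9,1]$, convexity and $S(0.9)\le0.72$ give $S(z)\le1-2.8(1-z)$. The right side of (D2) lies above its tangent $1-2.22(1-z)$, which proves (D2). In particular $A_1\le0.64$.

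Finally, (D2) and $\kappa\le1.05$ give

$$\frac{\operatorname{od}g_\kappa(S(z))}{\operatorname{od}z}\le\frac{2.1\,(0.64+0.11z^2+0.25z^4)}{1+0.36z+0.36z^2+0.25z^3+0.25z^4}\le\frac{1.344}{1+0.2z}\le\frac{1.344+0.656z}{1+0.656z}.$$

The last expression equals $\operatorname{od}(z+0.344\psi(z))/\operatorname{od}z$. This completes the proof of (14). ∎
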